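# Iterative Rotations at Polynomial Depth: Classical Kicked Tops Reach the Parisi Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Variational Iterative Rotation Algorithm (VIRAL) is a classical counterpart of the Quantum Approximate Optimization Algorithm (QAOA), in which identically prepared unit spins are steered by two global angles per layer. Numerical extrapolation has suggested that it approaches the ground state energy of the Sherrington-Kirkpatrick (SK) model. We prove that it does, with a polynomial bound on the depth. For every $\varepsilon>0$, a schedule of $\varepsilon^{-O(1)}$ layers, independent of the system size and of the couplings, brings the energy density within $\varepsilon$ of the Parisi value, with or without thresholding. Near the equator the tops become coupled kicked rotors. We show that the rotor phases can hold a small memory and supply fresh randomness, which is enough to run a stable Hessian ascent. The exponent obtained is large, and the observed $1/p$ law remains unproved.

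## 1. Introduction

The SK spin glass is a standard test for optimization algorithms because its ground state energy density, $-P_*\approx-0.7632$, is known exactly [1]. Algorithms with free use of memory and arithmetic pass this test. Incremental message passing [2,3] and potential Hessian ascent [4], both inspired by Subag's spherical algorithm [5], approach $-P_*$ when the Parisi measure has no gap, a property now proved by Lopatto [6]. Under a zero-temperature version of that property, Herman et al. [7] reach accuracy $\varepsilon$ with $O(1/\varepsilon)$ matrix-vector products.

Less is known about protocols that can only alternate two global pulses. The conjecture that QAOA [8] reaches the Parisi value [9] was settled in a recent preprint [10], which gives no bound on the depth. For the classical limit of the circuit [11], Morone, Kent and Sels [12] introduced the variational protocol VIRAL. They trained it up to $p=130$ layers and extrapolated its energy linearly in $1/p$ to a value consistent with $-P_*$. Further numerical evidence appears in Ref. [13]. To our knowledge, convergence of VIRAL has not been proved, and no polynomial depth bound is known for either protocol.

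In this work we prove that VIRAL reaches the Parisi energy at polynomial depth. This does not follow by transcribing message passing. A top has only two coordinates in which to keep its history, and a layer offers no adjustable single-site nonlinearity. We construct memory, nonlinear operations and randomness from the rotations, and then give an ascent whose errors add from step to step without being amplified.

## 2. The Variational Iterative Rotation Algorithm at polynomial depth

Let $J$ be symmetric with zero diagonal and independent entries $J_{ij}\sim\mathcal N(0,1/N)$ for $i<j$. The energy is $H[\mathbf s]=\sum_{i<j}J_{ij}s_i^zs_j^z$. The protocol of Ref. [12] is

$$
\mathbf s_i(0)=(\cos\alpha,0,\sin\alpha),\qquad
\mathbf s_i(n)=R_x(\beta_n)\,R_z\Big(\gamma_n\sum_jJ_{ij}s_j^z(n-1)\Big)\,\mathbf s_i(n-1),
\tag{1}
$$

with arbitrary real angles. Its thresholded output is $\sigma_i=\operatorname{sign}s_i^z(p)$, where $\operatorname{sign}0=1$.

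**Theorem.** *There is an absolute constant $C$ with the following property. For every $\varepsilon\in(0,1/2]$ there are a depth $p\le\varepsilon^{-C}$ and angles depending only on $\varepsilon$ such that, with probability tending to one as $N\to\infty$,*

$$
\frac{H[\mathbf s(p)]}N\le-P_*+\varepsilon,\qquad
\frac{H[\sigma]}N\le-P_*+\varepsilon,\qquad
\frac1N\sum_i\big(1-|s_i^z(p)|\big)^2\le\varepsilon .
$$

In particular, the optimized energy density $e_p=\inf_{\alpha,\gamma,\beta}\lim_{N}\langle H[\mathbf s(p)]\rangle_J/N$ satisfies

$$
0\le e_p+P_*\le 2\,p^{-1/C}\qquad\text{for all }p\ge1 .
\tag{2}
$$

The lower bound holds because $H$ is multilinear, so it is minimized at an Ising configuration. For the upper bound, take $\varepsilon=p^{-1/C}$ and pad with identity layers. If $p<2^C$, use $e_p\le0$ instead. Averages over $J$ converge because $|H|/N\le\|J\|/2$.

Below, $\mathrm{poly}(x)$ denotes a quantity bounded by a fixed polynomial in $x$. All proofs are in the Supplementary Material.

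## 3. Equivalence to a programmable system of kicked rotors

### 3.1 Effective dynamics

At infinite size, a vector indexed by sites is replaced by a random variable, its value at a typical site. These variables form a Hilbert space $V$, with inner product $\langle u,v\rangle=\mathbb E\,uv$ and norm $\|u\|$. The space carries a linear isometry $G$ whose values $Gu$ are jointly Gaussian and centered (Sec. S1). Set

$$
\mathcal J=G+G^*,\qquad \mathcal E(u)=\tfrac12\langle u,\mathcal Ju\rangle=\langle G^*u,u\rangle .
$$

Since $\|\mathcal J\|\le2$,

$$
|\mathcal E(u)-\mathcal E(v)|\le\|u-v\|\,(\|u\|+\|v\|).
\tag{3}
$$

Let $z(n)$ be the $z$-component obtained by running Eq. (1) on a single random spin, with $\mathcal J$ in place of $J$.

**Proposition 1.** *For fixed angles and continuous $\phi$, as $N\to\infty$, we have $H[\mathbf s(p)]/N\to\mathcal E(z(p))$ and $N^{-1}\sum_i\phi(s_i^z(p))\to\mathbb E\,\phi(z(p))$ in probability.*

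This is standard state evolution in operator form; Ref. [14] contains related formulations. The term $Gz$ is the Gaussian cavity field, and $G^*z$ is the Onsager reaction. The effective equation of Ref. [12] retains only the first term. The second does not vanish: the field acting in layer 2 already has mean $\gamma_1\sin\beta_1\sin\alpha\cos\alpha\,e^{-\gamma_1^2\sin^2\alpha/2}$. We keep both.

Reversing the signs of $J$ and of every $\gamma_n$ preserves the trajectory and negates $H$. It therefore suffices to make $\mathcal E(z(p))$ nearly $+P_*$.

### 3.2 The rotor limit

With small $\alpha$ and $\beta_n$ and large $\gamma_n$, the tops become kicked rotors, as is known for a single top [15]. In Sec. S2 we use this limit to define when a rotor phase $h\in V$ is *reachable at depth $p$*, and prove the following.

**Proposition 2.** *The variable $\mathcal J1$ is reachable at depth $0$. Suppose $h$ is reachable at depth $p$. Then:*

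1. *$\sin h$ is a norm limit of VIRAL outputs $z(p+1)$.*
2. *If $f(\theta)=\sum_{j=1}^{\ell}a_j\sin(t_j\theta)$ and $A,B$ are real polynomials of degree at most $d$, then*

$$
B(\mathcal J)h+\mathcal J^2A(\mathcal J)f(h)
$$

*is reachable at depth $p+2\ell+2d+1$.*

The cost does not depend on the frequencies $t_j$. The use of a vanishing parameter to compute with only two variables is borrowed from border complexity [16].

### 3.3 Registers and ascent

We next store data in the digits of $h$ modulo $2\pi$, a classical idea in dynamical systems [17]. Fix positive integers $\Lambda$ and $1/\delta$. A *state* $X=(X_1,\dots,X_6)$ consists of six random variables, the registers, with values in the grid $\delta\mathbb Z\cap[-\Lambda,\Lambda]$. Initially $X=0$. A program uses two instructions.

- **Draw.** Choose a Markov kernel $K$ on the set of state values. The instruction supplies candidate states $X^{(L)}$, $L=1,2,\dots$, which make only transitions allowed by $K$. For every function $\phi$, $\phi(X^{(L)})\to(K\phi)(X)$ weakly in $V$. The state $X$ and all candidates are built on one finite-dimensional subspace, in the sense of Sec. S1. Any candidate with sufficiently large $L$ may be adopted. Deterministic updates are a special case.
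- **Multiply.** Choose an index $i$ and a function $F(x,y)\in[-\Lambda,\Lambda]$ that is 1-Lipschitz in $y$. One chosen register is replaced by a variable within norm $6\delta$ of $F(X,\mathcal JX_i)$. The other registers are unchanged.

Each instruction may be chosen in light of the current state. This requires no feedback during a run, because the state is a fixed object in $V$ and does not depend on the instance.

**Proposition 3.** *Take a program of at most $T$ instructions and a $\pm1$-valued function $\sigma$ of the state. There is an execution, with final state $X$, and a phase $h$ reachable at depth $\mathrm{poly}(T\Lambda/\delta)$, such that $\|\sin h-\sigma(X)\|\le\delta$.*

The last ingredient moves a magnetization register $m$ by a Gaussian increment of prescribed local size $a$. It plays the role of the Hessian step in Refs. [4,5].

**Proposition 4.** *Let $\Gamma\ge2$ and $0<\eta<1/2$, and let $\Lambda$ and $1/\delta$ exceed a suitable polynomial in $\Gamma/\eta$. Suppose two registers satisfy $\|m\|\le3$ and $1/\Gamma\le a\le1$. Then $\mathrm{poly}(\Gamma/\eta)$ instructions replace $m$ by $m'$ such that*

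$$
\|m'-m-ag\|\le\eta,\qquad \mathcal E(m')\ge\mathcal E(m)+\|a\|\,\mathbb Ea-\eta,
$$

*where $g$ is a standard Gaussian independent of $(m,a)$.*

The guarantee holds however $m$ and $a$ were produced, so each step starts afresh. In Sec. S5 we choose the step sizes so that the law of $m$ follows the Parisi martingale, which proves the theorem.

## 4. Conclusion

Two global pulses acting on identical classical spins reach the SK ground state energy at a depth polynomial in the inverse accuracy. This turns the extrapolated limit of Ref. [12] into a theorem and supplies a rate of the kind that Ref. [10] leaves open for QAOA.

The exponent $C$ is large and has not been optimized. We therefore neither prove the $1/p$ law nor improve the general algorithm of Ref. [7]. The schedules use angles of widely separated magnitudes, which we do not bound, and they differ from the smooth schedules found by training. Whether bounded angles suffice remains open, as does the limit for Max-Cut on 3-regular graphs.

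## References

1. M. Talagrand, Ann. Math. **163**, 221 (2006).
2. A. Montanari, *Optimization of the Sherrington-Kirkpatrick Hamiltonian*, arXiv:1812.10897.
3. A. El Alaoui, A. Montanari and M. Sellke, Ann. Probab. **49**, 2922 (2021).
4. D. Jekel, J. S. Sandhu and J. Shi, arXiv:2408.02360.
5. E. Subag, Commun. Pure Appl. Math. **74**, 1021 (2021).
6. P. Lopatto, *Full replica symmetry breaking in the Sherrington-Kirkpatrick model*, arXiv:2607.11756.
7. D. Herman, S. Chakrabarti, J. L. Kim and G. Ozgul, arXiv:2611.05446.
8. E. Farhi, J. Goldstone and S. Gutmann, arXiv:1411.4028.
9. J. Basso, E. Farhi, K. Marwaha, B. Villalonga and L. Zhou, arXiv:2110.14206.
10. OpenAI, *QAOA attains the SK ground-state energy in the thermodynamic-first limit*, preprint (September 2026).
11. A. Misra-Spieldenner et al., PRX Quantum **4**, 030335 (2023).
12. F. Morone, A. D. Kent and D. Sels, arXiv:2604.01512.
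13. D. Sels and F. Morone, arXiv:2607.08708.
14. G. Yang, arXiv:2009.10685; C. Jones and L. Pesenti, arXiv:2404.07881.
15. F. Haake and D. L. Shepelyansky, Europhys. Lett. **5**, 671 (1988).
16. K. Bringmann, C. Ikenmeyer and J. Zuiddam, J. ACM **65**, 32 (2018).
17. C. Moore, Phys. Rev. Lett. **64**, 2354 (1990).
18. A. Auffinger and W.-K. Chen, *On properties of Parisi measures*, arXiv:1303.3573.

---

# Supplementary Material

## S1. Reduction to a single-site problem

### The space and the operator $G$

Let $\mathcal F_0$ be trivial, $V_k=L^2(\mathcal F_k)$ and $V_{-1}=\{0\}$. Given $\mathcal F_k$, adjoin an isonormal Gaussian process $\{Gu:u\in V_k\ominus V_{k-1}\}$ independent of $\mathcal F_k$. Let $\mathcal F_{k+1}$ be generated by this process and $\mathcal F_k$. Then $G$ extends to an isonormal process on $V=\overline{\bigcup_kV_k}$, with values in $V$.

Let $\mathcal C$ be the smallest class that contains the constants and is closed under $G$ and under square-integrable Borel functions of finitely many members. Each $u\in\mathcal C$ lies in some $V_k$. It is also a function of $\{Ge:e\in S\}$ for some finite-dimensional subspace $S\subset\mathcal C$, and we then say that $u$ is *built on* $S$. We need four facts.

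**(a)** *If $u$ is built on $S$, then $G^*u\in S$.* For $w\perp S$, the variable $Gw$ is centered and independent of $u$, so $\langle G^*u,w\rangle=0$. In particular, $\mathcal J$ preserves $\mathcal C$.

**(b)** *If $c$ is bounded and built on $S$, and $w\perp S$, then $G^*(c\,Gw)=(\mathbb Ec)\,w$.* Write any test vector as $w'=tw+w''$ with $w''\perp w$. Since $Gw$ is independent of $(c,Gw'')$, we get $\mathbb E[c\,Gw\,Gw']=(\mathbb Ec)\langle w,w'\rangle$.

**(c)** *If $0\ne w\in\mathcal C$, then $\mathcal Jw$ has a density.* Take $k$ minimal with $w\in V_k$, and let $w_1\neq0$ be the component of $w$ orthogonal to $V_{k-1}$. As in (a), $G^*w\in V_{k-1}$. Hence $\mathcal Jw$ is an $\mathcal F_k$-measurable variable plus the independent nondegenerate Gaussian $Gw_1$.

**(d)** *The polynomial $R_d(\lambda)=(1-\lambda^2/4)^d$ satisfies*

$$
\|R_d(\mathcal J)u\|\le d^{-1/4}\|u\|+\|G^*u\|,\qquad
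\|\mathcal JR_d(\mathcal J)\|\le d^{-1/2}.
\tag{S1}
$$

On $[-2,2]$ we have $0\le R_d\le e^{-d\lambda^2/4}$, which gives the second bound. If $G^*u=0$, the vectors $G^ku$ are orthogonal with equal norms, and $\mathcal J$ acts on them as the adjacency matrix of a half-line. The spectral measure of $u$ is then $\|u\|^2$ times the semicircle law, whose density is at most $1/\pi$. Thus $\|R_d(\mathcal J)u\|^2\le d^{-1/2}\|u\|^2$. For general $u$, apply this to $u-GG^*u$.

### Proof of Proposition 1

Put $g_n=Gz(n)$. Inductively, $z(n)=f_n(g_0,\dots,g_{n-1})$, where $f_n$ is smooth with bounded derivatives. Indeed, Gaussian integration by parts gives

$$
\mathcal Jz(n)=g_n+\sum_{j<n}r_{nj}\,z(j),\qquad r_{nj}=\mathbb E\,\partial_jf_n,
$$

and inserting this field in Eq. (1) defines $f_{n+1}$.

At finite $N$, set $g_n^N=Js^z(n)-\sum_{j<n}r_{nj}s^z(j)$. Then $s^z(n)=f_n(g_0^N,\dots,g_{n-1}^N)$ at every site, so this is an approximate message passing iteration.

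We use Proposition 2.1 of Ref. [2]. It concerns this iteration with Lipschitz $f_n$, a GOE matrix, and $r_{nj}$ replaced by the site average of $\partial_jf_n$. It states that site averages of pseudo-Lipschitz functions of the iterates converge in probability to expectations under the centered Gaussian process with covariance $\mathbb E f_nf_j$. That process is $(g_n)$.

The empirical coefficients therefore converge to $r_{nj}$. The GOE diagonal has vanishing operator norm, and $\|J\|\le3$ with probability tending to one. By induction, the two iterations differ by $o(\sqrt N)$ in Euclidean norm. The energy is the site average of the pseudo-Lipschitz function $\frac12f_p\,(g_p+\sum_jr_{pj}f_j)$. Continuous $\phi$ are handled by uniform approximation on $[-1,1]$. ∎

The mean quoted in Sec. 3.1 is $r_{10}\sin\alpha$, computed from $f_1(g)=\sin\alpha\cos\beta_1+\cos\alpha\sin\beta_1\sin(\gamma_1g)$.

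## S2. From tops to rotors

Let $\mathcal R_p$ be the set of pairs $(\varphi,Z)$ obtained from $(0,1)$ by $p$ steps of the form

$$
\varphi\leftarrow\varphi+c\,\mathcal JZ,\qquad\text{then}\qquad Z\leftarrow\mu Z+b\sin\varphi,
\tag{S2}
$$

with arbitrary real $c,\mu,b$ at each step. A step is norm-continuous in the pair and in the parameters.

**Lemma S1.** *If $(\varphi,Z)$ lies in the closure of $\mathcal R_p$, then $\sin(\varphi+\mathcal JZ)$ is a norm limit of outputs $z(p+1)$.*

*Proof.* By continuity, assume $(\varphi,Z)\in\mathcal R_p$ with all $\mu_n\ne0$. Rescaling $Z$ at each step absorbs the $\mu_n$ into the other parameters. It thus suffices to approximate $\sin(\varphi+c_{p+1}\mathcal JZ)$ when all $\mu_n=1$.

Choose $\alpha=\eta$, $\gamma_n=c_n/\eta$, $\beta_n=\eta b_n$ for $n\le p$, and $\beta_{p+1}=\pi/2$. Write $\zeta=s^x+is^y$ and $s^z=\eta Z^\eta$. The $z$-rotation multiplies $\zeta$ by $e^{ic_n\mathcal JZ^\eta}$. For $n\le p$, the kick changes $\zeta$ by $O(\eta)$ uniformly and sends

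$$
Z^\eta\mapsto Z^\eta\cos(\eta b_n)+\eta^{-1}\sin(\eta b_n)\operatorname{Im}\zeta .
$$

By induction, $(\zeta,Z^\eta)\to(e^{i\varphi},Z)$ in norm as $\eta\to0$. The last kick sets $s^z=\operatorname{Im}\zeta$. ∎

We now use an infinitesimal phase as workspace. Let $\mathcal A_p$ consist of the limits of sequences $(Y_k,Z_k)$ for which $(\eta_kY_k,Z_k)\in\mathcal R_p$, with $0<\eta_k\to0$. This set is closed, by a diagonal argument, and increases with $p$. If $(Y,Z)\in\mathcal A_p$, then

$$
\begin{aligned}
&\text{(i)}\ \ (0,Z)\in\mathcal A_p, &&\text{(ii)}\ \ (Y+a\mathcal JZ,\,Z)\in\mathcal A_{p+1},\\
&\text{(iii)}\ \ (Y,\,\mu Z+aY)\in\mathcal A_{p+1}, &&\text{(iv)}\ \ (Y+a\mathcal J\sin(t\mathcal JZ),\,Z)\in\mathcal A_{p+2}.
\end{aligned}
$$

For (i), replace $\eta_k$ by $\sqrt{\eta_k}$. For (ii), use $(c,\mu,b)=(a\eta_k,1,0)$. For (iii), use $(0,\mu,a/\eta_k)$, noting that $\eta_k^{-1}\sin(\eta_kY_k)\to Y$ by dominated convergence. For (iv), with $t\neq0$, use $(t,1,-a\eta_k/t)$ followed by $(-t,1,0)$. This changes $Z_k$ by $O(\eta_k)$ and leaves the phase

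$$
\eta_k\big[Y_k+a\mathcal J\sin(\eta_kY_k+t\mathcal JZ_k)\big].
$$

**Lemma S2.** *If $(Y,Z)\in\mathcal A_p$ and $A,B$ have degree at most $d$, then $(0,\,A(\mathcal J)Y+B(\mathcal J)Z)\in\mathcal A_{p+2d+1}$.*

*Proof.* For $d=0$, use (iii) and (i). For $d\ge1$, closedness lets us restrict to a dense set of pairs $(A,B)$. For generic coefficients, two steps of Euclid's algorithm give

$$
A=A'+bB,\qquad B=B'+a\lambda A',
$$

with constants $a,b$ and $\deg A',\deg B'\le d-1$. With $Z'=Z+bY$ and $Y'=Y+a\mathcal JZ'$, we have

$$
A(\mathcal J)Y+B(\mathcal J)Z=A'(\mathcal J)Y'+B'(\mathcal J)Z' .
$$

By (iii) and (ii), $(Y',Z')\in\mathcal A_{p+2}$. Now apply the induction hypothesis. ∎

Call $h$ **reachable at depth $p$** if $h=\mathcal JZ$ with $Z\in\mathcal C$ and $(0,Z)\in\mathcal A_p$.

**Proof of Proposition 2.** We have $(0,1)\in\mathcal A_0$. Part 1 follows from Lemma S1. For part 2, apply (iv) $\ell$ times to obtain $(\mathcal Jf(h),Z)$, and then apply Lemma S2. ∎

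## S3. Storing registers in the phase

### Writing a random value

A polynomial divisible by $\lambda^2$ cannot approximate the identity in operator norm, because $0$ lies in the spectrum of $\mathcal J$. We get around this by adding a rapidly varying multiple of $2\pi$ to the value being written.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We use Fejér's form of the Riemann-Lebesgue lemma. If $h$ has a density, $U$ is integrable, and $\phi$ is bounded and measurable on $\mathbb T$ with mean $\bar\phi$, then

$$
\mathbb E[U\phi(Lh)]\to\bar\phi\;\mathbb EU\qquad(L\to\infty).
\tag{S3}
$$

**Lemma S3.** *Let $h\neq0$ be reachable at depth $p$. Let $(\nu_\theta)_{\theta\in\mathbb T}$ be probability measures on a common finite subset of $\mathbb T$. Suppose $\nu_{-\theta}$ is the mirror image of $\nu_\theta$, and $\theta\mapsto\nu_\theta$ is $\mathcal L$-Lipschitz in total variation, with $\mathcal L\ge1$. Then there is a function $q(\theta,\omega)$ on $\mathbb T^2$, depending on $\theta$ only through $\nu_\theta$, such that:*

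- *for uniform $\omega$, $q(\theta,\omega)$ has law $\nu_\theta$ modulo $2\pi$;*
- *for each $\eta\in(0,1)$ and all large $L$, some $h'$ with $\|h'-q(h,Lh)\|\le\eta$ is reachable at depth $p+\mathrm{poly}(\mathcal L/\eta)$.*

*Proof.* Lift each $t\in[0,2\pi)$ to $t$ with probability $1-t/2\pi$, and to $t-2\pi$ otherwise. The lift has mean zero and commutes with reflection. Let $q(\theta,\omega)$ be the quantile of the lifted $\nu_\theta$ at level $\omega/2\pi$. Then $|q|\le2\pi$, its mean over $\omega$ vanishes, and $q(-\theta,-\omega)=-q(\theta,\omega)$ for almost every $\omega$.

In $L^1(d\omega/2\pi)$, a shift of $\theta$ by $t$ changes $q$ by at most $4\pi\mathcal L|t|$. By monotonicity, a shift of $\omega$ by $t$ changes it by at most $4|t|$. The two-variable Fejér mean $u$ of degree $D$ therefore has $L^1(d\omega)$ error $O(\mathcal L\log D/D)$, uniformly in $\theta$. Since $|u|\le2\pi$, some $D=\mathrm{poly}(\mathcal L/\eta)$ makes the $L^2(d\omega/2\pi)$ error at most $\eta/3$ for every $\theta$. By oddness and the vanishing mean,

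$$
U_L:=u(h,Lh)=\sum_{|j|\le D,\ 0<|k|\le D}a_{jk}\sin\big((j+kL)h\big).
$$

By (c), $h$ has a density. Equation (S3) shows that $(h,Lh)$ converges in law on $\mathbb T^2$ to $(h,\omega)$, with $\omega$ independent and uniform. The discontinuities of $q$ lie on finitely many graphs over $\theta$, which are null for this law. Hence $\limsup_L\|U_L-q(h,Lh)\|\le\eta/3$.

Equation (S3) also gives $U_L\to0$ weakly. By (a), the vectors $G^*U_L$ lie in a fixed finite-dimensional space, so $\|G^*U_L\|\to0$. Take

$$
h'=(1-R_d(\mathcal J))\,U_L,\qquad d=\lceil(6\pi/\eta)^4\rceil .
$$

Equation (S1) gives $\|h'-U_L\|\le\eta/3+o(1)$. Since $\lambda^2$ divides $1-R_d$, Proposition 2 shows that $h'$ is reachable with $O(D^2+d)$ further layers. ∎

### Proof of Proposition 3

Let $n_0=(2\Lambda/\delta+1)^6$ be the number of state values. Assign to them distinct codes $\theta(x)\in[1,2]$, spaced by $1/n_0$. Set

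$$
w=\frac1{4n_0},\qquad
\varpi=\frac{\delta^2}{72\Lambda^2(T+1)},\qquad
\kappa=\frac{w\sqrt\varpi}{4\Lambda},\qquad
\tau=\kappa\delta,\qquad
\eta=\tau\sqrt\varpi .
$$

The reciprocals of all these numbers are $\mathrm{poly}(T\Lambda/\delta)$. We maintain the following invariant:

> After $t$ instructions, the registers lie in $\mathcal C$, and some reachable $h$ is within $\tau$ of $\theta(X)$ modulo $2\pi$, outside a *bad event* of probability at most $(2t+1)\varpi$.

Every bad event below has probability at most $(\delta/6\Lambda)^2$. In particular, the phases used are nonzero.

We specify kernels $\nu_\theta$ only on the arcs $|\theta-\theta(x)|\le w$. They are extended by reflection to the mirror arcs, and by linear interpolation across the gaps, whose lengths are at least $2w$. Each resulting kernel will be $1/\tau$-Lipschitz. We apply Lemma S3 with accuracy $\eta$, so that $|h'-q|>\tau$ has probability at most $\varpi$.

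*Initialization.* Take $h=\theta(0)(1-R_d(\mathcal J))1$. It is reachable by Proposition 2, being a polynomial in $\mathcal J$ applied to $\mathcal J1$. Since $G^*1=0$, Eq. (S1) gives $\|h-\theta(0)\|\le\eta$ for $d\ge(2/\eta)^4$. Chebyshev's inequality establishes the invariant.

*Draw.* On the arc of $x$, let $\nu_\theta$ be the law of the code of a sample from $K(x,\cdot)$. Define $X^{(L)}$ by

$$
\theta(X^{(L)})\equiv q(\theta(X),Lh)\pmod{2\pi}.
$$

All candidates are functions of $(X,h)$, and Eq. (S3) gives the required weak convergence. Outside the bad event, $q(\theta(X),Lh)=q(h,Lh)$. Lemma S3 thus restores the invariant, adding at most $\varpi$ to the bad probability.

*Multiply.* Take a Fejér mean of an odd piecewise linear function to obtain a sine polynomial $f$ of polynomial degree, with $|f|\le\Lambda$ and $|f-x_i|\le\delta$ on the arc of each $x$. Then $\|f(h)-X_i\|\le4\delta/3$. For $d=\lceil(3\Lambda/\delta)^2\rceil$, set

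$$
y=\mathcal J(1-R_d(\mathcal J))f(h).
$$

We have $\|y\|\le2\Lambda$, and Eq. (S1) gives $\|y-\mathcal JX_i\|\le3\delta$. By Proposition 2, $h_1=h+\kappa y$ is reachable.

Add the event $\kappa|y|>w/2$, of probability at most $\varpi$, to the bad event. Outside it, $h_1$ lies in the arc of $X$, and

$$
h_1\equiv\theta(X)+\kappa\hat y,\qquad|\hat y-y|\le\delta .
$$

The arc now records the old state, and the position within the arc records the product.

On the arc of $x$, define $\nu_\theta$ as follows. Round $F\big(x,(\theta-\theta(x))/\kappa\big)$ randomly to its neighboring grid points with linear weights, put the result in the target register of $x$, and take the code. This kernel is $1/\tau$-Lipschitz. Apply Lemma S3 to $h_1$. Let the new state have code $q(h_1,Lh_1)$ outside the bad event, and leave the state unchanged on that event.

Only the target register changes. Its distance from $F(X,\mathcal JX_i)$ is at most $\delta+\delta+3\delta+\delta/3\le6\delta$. The four terms come from rounding, from $\hat y-y$, from $y-\mathcal JX_i$, and from the bad event. The bad probability has increased by at most $2\varpi$.

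*Output.* On the arc of $x$, take $\nu_\theta$ to be the point mass at $\sigma(x)\pi/2$. Lemma S3 gives $\|\sin h'-\sigma(X)\|\le\eta+\delta/3\le\delta$.

Each of these at most $T+2$ operations costs $\mathrm{poly}(T\Lambda/\delta)$ layers. ∎

## S4. A single ascent step

We prove Proposition 4. Put

$$
r=\eta/4,\qquad \rho=\sqrt{1-r^2},\qquad b=\rho\,a/\|a\|,\qquad \chi=\mathbb Eb,\qquad Q=b^{-1}+\chi-\mathcal J,
$$

where $b^{-1}$ acts by multiplication. Then $\|b\|=\rho$ and $1/(2\Gamma)\le b\le\Gamma$. The operator $Q$ is self-adjoint with $\|Q\|\le\bar Q:=4\Gamma$.

### The direction

Draw a uniform sign into a third register $\xi=\xi_L$. Then $\xi\to0$ weakly as $L\to\infty$, and $m,a,\xi$ are built on a fixed space $S$. Let $\Pi$ project onto $S$, and set $\tilde G=G(1-\Pi)$. Every $\tilde Gu$ is a centered Gaussian independent of $(m,a,\xi)$. Hence $\|b\tilde Gu\|\le\rho\|u\|$, and the equations

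$$
\psi=b\,(\xi+\tilde G\psi),\qquad \psi'=b\,(\psi+\tilde G\psi')
\tag{S4}
$$

have unique solutions in $V$. Both tend weakly to zero, being images of $\xi$ under fixed bounded operators. Uniformly in $L$,

$$
\|\psi\|\le\frac1{1-\rho},\quad
\|\psi'\|\le\frac{\Gamma\|\psi\|}{1-\rho},\quad
\|\psi\|_4\le\Gamma(1+2\|\psi\|),\quad
\|\psi'\|_4\le\Gamma(\|\psi\|_4+2\|\psi'\|).
$$

All four norms are thus $\mathrm{poly}(\Gamma/\eta)$.

Write $\simeq$ for equality up to a term whose norm vanishes as $L\to\infty$. Finite dimensionality of $S$ gives $\Pi\psi\simeq\Pi\psi'\simeq0$. Together with (a), it also gives $G^*(b\xi)\simeq G^*(b^2\xi)\simeq0$. Applying (b) to Eq. (S4) yields

$$
G^*\psi\simeq\chi\psi,\qquad G^*(b\psi)\simeq\rho^2\psi,\qquad G^*\psi'\simeq\rho^2\psi+\chi\psi' .
$$

Consequently,

$$
Q\psi\simeq\xi,\qquad Q\psi'\simeq r^2\psi .
\tag{S5}
$$

Independence gives $\|\psi\|^2=\rho^2(1+\|\tilde G\psi\|^2)$. Hence $\|\psi\|$ and $\|\tilde G\psi\|$ both tend to $\rho/r$. Define

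$$
g=\tilde G\psi/\|\tilde G\psi\|,\qquad v=c_0\psi,\qquad c_0=r\|a\|/\rho^2\le1 .
$$

Then $g$ is a standard Gaussian independent of $(m,a)$, and $v\simeq ag+(r/\rho)\,a\xi$. For large $L$ this gives $\|v-ag\|\le\eta/3$. Moreover,

$$
\mathcal E(m+v)-\mathcal E(m)=\langle\mathcal Jm,v\rangle+\langle G^*v,v\rangle
\longrightarrow\chi c_0^2\frac{\rho^2}{r^2}=\frac{\|a\|\,\mathbb Ea}{\rho}\ge\|a\|\,\mathbb Ea .
\tag{S6}
$$

### Computing the direction

The operator $Q$ need not be positive, and the errors of Multiply are arbitrary. We therefore compute $\psi$ by a contraction. For $0<\mu\le1$, define

$$
\Psi(x,y)=(\mu x+Qy,\ \mu y-Qx+\xi),\qquad t=\frac{\mu}{\mu^2+\bar Q^2}.
$$

The linear part of $\Psi$ is $\mu$ plus a skew-adjoint operator of norm at most $\bar Q$. Thus $\mathbf w\mapsto\mathbf w-t\Psi(\mathbf w)$ has Lipschitz constant at most

$$
\sqrt{(1-t\mu)^2+t^2\bar Q^2}=\sqrt{1-t\mu}\le1-t\mu/2 .
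$$

By Eq. (S5), the point $\mathbf w_*=(\psi,-\mu\psi'/r^2)$ satisfies $\Psi(\mathbf w_*)\simeq(0,-\mu^2\psi'/r^2)$.

Let $\operatorname{clip}$ denote coordinatewise projection onto $[-\Lambda,\Lambda]$. Starting from $\mathbf w_0=0$, iterate

$$
\mathbf w\leftarrow\operatorname{clip}\big(\mathbf w-t\Psi(\mathbf w)\big).
$$

This uses the three remaining registers: $x$, $y$ and a scratch register. One iteration is a Multiply into the scratch register, a Multiply into $y$, and a copy from the scratch register into $x$. Its error is at most $6\sqrt2\,\delta\le9\delta$. Since clipping is nonexpansive,

$$
\|\mathbf w_j-\mathbf w_*\|\le e^{-jt\mu/2}\|\mathbf w_*\|+\frac{2\mu\|\psi'\|}{r^2}
+\frac2{t\mu}\big(\|\mathbf w_*-\operatorname{clip}\mathbf w_*\|+9\delta\big)+o(1),
$$

where $o(1)$ refers to $L\to\infty$. The clipping term is controlled by $\|u-\operatorname{clip}u\|\le\|u\|_4^2/\Lambda$ and the fourth-moment bounds above.

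Choose $1/\mu$, then $j$, then lower bounds on $\Lambda$ and $1/\delta$, all $\mathrm{poly}(\Gamma/\eta)$. For large $L$ we obtain $\|x-\psi\|\le\eta/100$. The number $j$ does not depend on $\Lambda$, $\delta$ or $L$.

Finally, let $m'$ be $\operatorname{clip}(m+c_0x)$ rounded to the grid. Since $|m|\le\Lambda$, the Cauchy-Schwarz and Chebyshev inequalities give

$$
\|m+v-\operatorname{clip}(m+v)\|\le\|v\,\mathbf 1_{\{|m+v|>\Lambda\}}\|\le\|v\|_4\,(\|m+v\|/\Lambda)^{1/2}.
$$

Enlarging the polynomial bounds on $\Lambda$ and $1/\delta$ gives $\|m'-m-v\|\le\eta/30$. Both claims now follow from $\|v-ag\|\le\eta/3$, Eq. (S6) and Eq. (3). ∎

## S5. Reaching the Parisi value

### The Parisi martingale

Fix an inverse temperature $\bar\beta>1$, and let $\varrho(t)$ be the distribution function of the Parisi measure. Define $\Phi$ and $\Xi$ by

$$
\partial_t\Phi+\tfrac{\bar\beta^2}2\big(\Phi_{xx}+\varrho\,\Phi_x^2\big)=0,\qquad\Phi(1,x)=\log\cosh x,
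$$

$$
d\Xi_t=\bar\beta^2\varrho(t)\,\Phi_x(t,\Xi_t)\,dt+\bar\beta\,dW_t,\qquad\Xi_0=0 .
$$

Put $M_t=\Phi_x(t,\Xi_t)$ and $u_t=\bar\beta\,\Phi_{xx}(t,\Xi_t)$. We use the following results.

- The limiting free energy is $\log2+\Phi(0,0)-\frac{\bar\beta^2}2\int_0^1t\varrho(t)\,dt$ [1]. It is at least $\bar\beta P_*$.
- The spatial derivatives of $\Phi$ are bounded and continuous, with $|\Phi_x|\le1$ and $0<\Phi_{xx}\le1$. On the support of the Parisi measure, $\mathbb EM_t^2=t$ ([18]; see also Sec. 2 of [6]).
- For every $\bar\beta>1$, that support is an interval $[0,q_*]$ with $0<q_*<1$ (Theorem 1.1 of [6]).

Itô's formula gives

$$
dM_t=u_t\,dW_t,\qquad du_t=-\bar\beta\varrho\,u_t^2\,dt+\bar\beta^2\Phi_{xxx}\,dW_t .
$$

Thus $\mathbb Eu_t^2=1$ on $[0,q_*]$, and $\mathbb Eu_t$ is nonincreasing. Constancy of $\mathbb Eu_t^2$ forces $\bar\beta^4\mathbb E\Phi_{xxx}^2=2\bar\beta\varrho\,\mathbb Eu_t^3\le2\bar\beta^2$ for almost every $t\le q_*$. Since also $\|u_t^2\|\le\bar\beta$, we get

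$$
\|u_t-u_{t'}\|\le3\bar\beta^2\sqrt{|t-t'|}\qquad(t,t'\le q_*).
\tag{S7}
$$

On $[q_*,1]$ we have $\Phi=\log\cosh x+\bar\beta^2(1-t)/2$, so $\Phi_{xx}=1-\Phi_x^2$. Therefore $\bar\beta(1-q_*)=\mathbb Eu_{q_*}\le1$.

Next, Itô's formula gives

$$
\Phi(0,0)=\mathbb E\log\cosh\Xi_1-\tfrac{\bar\beta^2}2\int_0^1\varrho\,\mathbb EM_t^2\,dt .
$$

Convexity gives $\log\cosh\Xi_1\le\Xi_1M_1$, and

$$
\mathbb E\,\Xi_1M_1=\bar\beta^2\int_0^1\varrho\,\mathbb EM_t^2\,dt+\bar\beta\int_0^1\mathbb Eu_t\,dt .
$$

Substituting in the free energy,

$$
\bar\beta P_*\le\log2+\tfrac{\bar\beta^2}2\int_{q_*}^1(\mathbb EM_t^2-t)\,dt+\bar\beta\int_0^1\mathbb Eu_t\,dt .
$$

The middle term is at most $\bar\beta^2(1-q_*)^2/4\le1/4$. The interval $[q_*,1]$ contributes at most $1$ to the last term. Hence

$$
\int_0^{q_*}\mathbb Eu_t\,dt\ge P_*-2/\bar\beta .
\tag{S8}
$$

### Discretization

Given $\varepsilon\le1/2$, set $\bar\beta=\varepsilon^{-2}$, $n=\lceil9\varepsilon^{-10}\rceil$ and $\Delta=q_*/n$. Define

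$$
A_k=\sqrt\Delta\,(u_{k\Delta}+\varepsilon),\qquad
g_k=\frac{W_{(k+1)\Delta}-W_{k\Delta}}{\sqrt\Delta},\qquad
\hat M_k=\sum_{j<k}A_jg_j .
$$

Then $1/\Gamma\le A_k\le1$ with $\Gamma=1/(\varepsilon\sqrt\Delta)=O(\varepsilon^{-6})$, and $\|\hat M_k\|\le1+\varepsilon$. The Itô isometry and Eq. (S7) give $\|\hat M_n-M_{q_*}\|\le2\varepsilon$. Also $\|1-|M_{q_*}|\|^2\le1-q_*\le\varepsilon^2$. Using Eq. (S8) and the monotonicity of $\mathbb Eu_t$, we obtain

$$
\big\|1-|\hat M_n|\big\|\le3\varepsilon,\qquad
\sum_{k<n}\|A_k\|\,\mathbb EA_k\ge P_*-2\varepsilon^2 .
\tag{S9}
$$

### Proof of the theorem

Let $\eta=\varepsilon/n$. Fix $\Lambda$ and $1/\delta$, both $\mathrm{poly}(1/\varepsilon)$, large enough for Proposition 4 and with $\delta\le\eta/8$. Write $\mathcal W$ for the quadratic Wasserstein distance between laws. Starting from $m=0$, we run $n$ rounds and show that after $k$ of them

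$$
\mathcal W(m,\hat M_k)\le2k\eta,\qquad
\mathcal E(m)\ge\sum_{j<k}\|A_j\|\,\mathbb EA_j-2k\eta .
\tag{S10}
$$

Assume this at round $k$. It implies $\|m\|\le1+3\varepsilon\le3$. Construct a triple $(\tilde m,\hat M_k,A_k)$ in which $\tilde m$ has the law of $m$ and is optimally coupled to $\hat M_k$, while $(\hat M_k,A_k)$ keeps its law. Draw the register $a$, given $m$, from the conditional law of $A_k$ given $\tilde m$, rounded up to the grid. Then $1/\Gamma\le a\le1$. For large $L$, the law of $(m,a)$ is within $\mathcal W$-distance $2\delta$ of the law of $(\tilde m,A_k)$.

Now apply Proposition 4. Its Gaussian $g$ is independent of $(m,a)$, just as $g_k$ is independent of $(\hat M_k,A_k)$. Coupling the two Gaussians identically gives

$$
\mathcal W(m',\hat M_{k+1})\le\eta+2\delta+2k\eta .
$$

The energy gain is at least $\|A_k\|\,\mathbb EA_k-4\delta-\eta$. This proves Eq. (S10) at round $k+1$.

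After $n$ rounds, Eqs. (S9) and (S10) give

$$
\mathcal E(m)\ge P_*-3\varepsilon,\qquad\|m-\operatorname{sign}m\|\le5\varepsilon .
$$

The program has $\mathrm{poly}(1/\varepsilon)$ instructions. By Propositions 3 and 2, there are finite angles, at a depth $p=\mathrm{poly}(1/\varepsilon)$, for which $\|z(p)-\operatorname{sign}m\|\le2\varepsilon$. Equation (3) then gives

$$
\mathcal E(z(p))\ge P_*-31\varepsilon,\qquad\big\|1-|z(p)|\big\|\le2\varepsilon .
$$

These angles were chosen entirely within $V$, so they depend on neither $N$ nor $J$. Reverse the signs of the $\gamma_n$ and let $N\to\infty$. By Proposition 1, with probability tending to one,

$$
\frac{H[\mathbf s(p)]}N\le-P_*+32\varepsilon,\qquad
\frac1N\sum_i\big(1-|s_i^z(p)|\big)^2\le9\varepsilon^2 .
$$

On the event $\|J\|\le3$, thresholding changes $H/N$ by at most $9\varepsilon$. Replacing $\varepsilon$ by $\varepsilon/50$ completes the proof. ∎
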